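\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hn}{\mathbb H^n}
\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\fH}{\overset{*}{\mathfrak H}{}}

\begin{document}

\title[Horospherical Transforms and the Leibniz Rule]
{Inversion of Horospherical Radon Transforms\\ by the Leibniz Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bray--Rubin inversion formulas for the Radon
transform over $d$-dimensional horospheres in the real hyperbolic space
$\hn$, $1\le d\le n-1$. On spherical means, the inverting polynomial of the
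Beltrami--Laplace operator is an exact iterated derivative, which cancels the
Abel integral produced by the transform. The local, nonlocal and logarithmic
formulas all follow from this fact, without the theory of hyperbolic
potentials. A sign in the formula for $n=2$ is corrected.
\end{abstract}

\maketitle

\section{Introduction}

Let $\hn$ be the real hyperbolic space of dimension $n\ge2$, and let $\hat f$
denote the collection of integrals of a function $f$ over all $d$-dimensional
horospheres, $1\le d\le n-1$. For $d=n-1$ this is the transform of Gelfand and
Graev \cite{GGV}. Bray and Rubin \cite{BR} treated all $d$, extending Rubin's
work \cite{Ru15,Ru17} on $d=n-1$. They have three main results: a mean value
inversion formula for continuous and $L^p$ functions, a local formula for even
$d$, and formulas for all $d$ in terms of the polynomials
\begin{equation}\label{P}
\cP_\ell(\Delta)=(-1)^\ell\prod_{i=1}^{\ell}\,[\Delta+i(n-1-i)]
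\end{equation}
of the Beltrami--Laplace operator $\Delta$. We prove all three.

In \cite{BR}, the last two results are reduced to the inversion of potentials
$Q^\alpha$ on $\hn$, for which three lemmas are imported from
\cite{Ru15,Ru17}. The first is a recursion from $Q^\alpha$ to $Q^{\alpha-2}$.
In \cite{Ru17} it is obtained formally from the spherical Fourier transform,
and a rigorous proof is indicated, based on the Darboux equation and
integration by parts in the manner of Helgason \cite{H11}. The second is a
recursion for a logarithmic potential $Q^n$, which leaves a remainder $Bf$.
The third shows that $Bf$ is an eigenfunction of $\Delta$. In addition, the
weighted averages of $\hat f$ must be identified with these potentials, and in
the logarithmic case this takes a limit across a pole.

We replace all of this by one application of the Leibniz rule. As functions of
the hyperbolic cosine $s$ of the radius, the spherical means $M_xf$ satisfy
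\begin{equation}\label{idea}
\cP_\ell(\Delta_x)\,M_xf=\Big(-\frac{d}{ds}\Big)^{\ell}A_\ell\cdots A_1M_xf,
\qquad A_i=(s^2-1)\frac{d}{ds}+(n-2i)s.
\end{equation}
The appropriate average of $\hat f$ is an $\ell$-fold integral of $M_xf$,
evaluated at $s=1$. The $\ell$ derivatives cancel the $\ell$ integrations, and
at $s=1$ each $A_i$ reduces to the factor $n-2i$. What remains is
$(n-2)(n-4)\cdots(n-2\ell)f(x)$. The logarithmic formulas come from the same
identity when the last of these factors is zero.

Several ingredients are borrowed. The passage to spherical means is the scheme
of Funk, Radon and Helgason, and its horospherical form, Lemma~\ref{abel}, is
due to \cite{Ru17,BR}. The use of the Darboux equation follows
\cite{H11,Ru17}. The operators $d/ds$ and $A_i$ are the classical shift
operators of Gegenbauer theory \cite{Ko}, and Markett \cite{Ma1,Ma2} has
similar identities between iterated derivatives and products of second order
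operators of Jacobi type. Our contribution is the observation that
\eqref{idea} yields the inversion formulas directly. For the mean value
formula, whose proof is omitted in \cite{BR}, we give a complete argument along
the lines of \cite{Ru15,Ru17} and claim no new idea.

\medskip
\noindent{\bf Plan of the paper.} Section 2 recalls spherical means and
fractional integrals. Section 3 introduces the transform and computes its
averages. Section 4 contains Theorems \ref{A}, \ref{B} and \ref{C}, which are
Theorems 4.10, 4.12 and 4.16 of the arXiv version of \cite{BR}, with one sign
corrected (Remark~\ref{sign}). Section 5 comments on the method.

\section{Preliminaries}

\subsection{Basic Definitions}

For $x,y\in\R^{n+1}$, put $[x,y]=x_{n+1}y_{n+1}-x_1y_1-\dots-x_ny_n$, and let
\[
\hn=\{x:\ [x,x]=1,\ x_{n+1}>0\},\qquad x_0=(0,\dots,0,1).
\]
The unimodular group $G=SO_0(n,1)$ acts transitively on $\hn$. The stabilizer
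of $x_0$ is $K=SO(n)$, with Haar probability measure $dk$. We write $r_x$ for
any element of $G$ with $r_xx_0=x$, and $a_t\in G$ for the map that replaces
the last two coordinates by
\[
(x_n\cosh t+x_{n+1}\sinh t,\ \ x_n\sinh t+x_{n+1}\cosh t).
\]
The Riemannian measure is $dx=dx_1\cdots dx_n/x_{n+1}$, and $\sigma_{n-1}$ is
the area of the unit sphere in $\R^n$. All functions are Borel measurable.
The space $C_0(\hn)$ consists of continuous functions vanishing at infinity,
and $C_\mu(\hn)$ of continuous functions that are $O(x_{n+1}^{-\mu})$.
Throughout, $\p=d/ds$.

\subsection{Spherical Means}

For $s\ge1$, let $(M_xf)(s)$ be the average of $f$ over the sphere
$\{y:[x,y]=s\}$. Thus $(M_xf)(1)=f(x)$, and
\begin{gather}
(M_xf)(y_{n+1})=\int_Kf(r_xky)\,dk,\qquad y\in\hn,\label{mean}\\
\int_{\hn}f(y)\,dy=\sigma_{n-1}\int_1^\infty(M_xf)(s)\,(s^2-1)^{n/2-1}\,ds.
\label{polar}
\end{gather}
The next two lemmas are classical; see \cite{H00} and \cite[Section 2]{Ru17}.

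\begin{lemma}\label{cont}
Let $X$ be $C_0(\hn)$ or $L^p(\hn)$, $1\le p<\infty$. If $f\in X$, then
$s\mapsto(M_{(\cdot)}f)(s)$ is a continuous map from $[1,\infty)$ to $X$.
\end{lemma}

\begin{proof}
The lift $\tilde f(g)=f(gx_0)$ embeds $X$ isometrically in $C_0(G)$ or
$L^p(G)$. By \eqref{mean},
\begin{equation}\label{lift}
(M_{gx_0}f)(\cosh t)=\int_K\tilde f(gka_t)\,dk.
\end{equation}
In both spaces, right translations are isometric and strongly continuous.
\end{proof}

\begin{lemma}[The Darboux equation]\label{darboux}
Let $f\in C_c^\infty(\hn)$. Then $(M_xf)(s)$ is smooth on
$\hn\times[1,\infty)$ and vanishes for large $s$, locally uniformly in $x$.
Moreover,
\begin{equation}\label{L}
\Delta_xM_xf=LM_xf,\qquad L=(s^2-1)\p^2+ns\,\p.
\end{equation}
\end{lemma}

\begin{proof}
The claim about supports is clear. The function \eqref{lift} is smooth in
$(g,t)$ and even in $t$. The operator $\p=(\sinh t)^{-1}\p_t$ preserves both
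properties, which gives smoothness up to $s=1$. On lifts, $\Delta$ acts as the
Casimir operator of $G$, which commutes with right translations. Hence
$\Delta_xM_xf=M_x\Delta f$ by \eqref{lift}. Finally, apply $\Delta_y$ to
\eqref{mean}. Since $\Delta$ commutes with isometries and acts on functions of
$s=y_{n+1}=\cosh t$ as $\p_t^2+(n-1)\coth t\,\p_t=L$, we get
$LM_xf=M_x\Delta f$.
\end{proof}

\subsection{Fractional Integrals}

We set $I^0u=u$ and
\[
(I^\beta u)(r)=\frac1{\Gamma(\beta)}\int_r^\infty u(s)\,(s-r)^{\beta-1}\,ds,
\qquad\beta>0.
\]
Write $u\in\cL_\beta$ if $\int_b^\infty|u(s)|\,s^{\beta-1}ds<\infty$ for every
$b>1$. For such $u$, the integral $(I^\beta u)(r)$ converges absolutely for
all $r>1$ if $\beta\ge1$. If $\beta<1$, it does so for almost all $r>1$, as
one sees by integrating in $r$ over a compact interval. If $u$ is continuous
on $[1,\infty)$ and is $O(s^{-\mu})$ with $\mu>\beta$, then $I^\beta u$ is
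continuous on $[1,\infty)$, by dominated convergence.

The two index laws (cf.\ \cite{SKM})
\begin{equation}\label{index}
I^\alpha I^\beta u=I^{\alpha+\beta}u,\qquad
s^\beta I^\alpha s^{-\alpha-\beta}I^\beta u=I^{\alpha+\beta}s^{-\alpha}u
\end{equation}
hold wherever their right-hand sides converge absolutely. By Fubini's theorem,
the first is the beta integral, and the second is the identity
\[
\int_s^v\frac{(r-s)^{\alpha-1}(v-r)^{\beta-1}}{r^{\alpha+\beta}}\,dr
=B(\alpha,\beta)\,\frac{(v-s)^{\alpha+\beta-1}}{s^\beta v^\alpha},
\]
which the substitution $r\to1/r$ turns into the beta integral. In particular,
if $u\in\cL_\beta$ and $\beta\ge1$, then $I^\beta u=I^1I^{\beta-1}u$ is
locally absolutely continuous, and
\begin{equation}\label{der}
-\p I^\beta u=I^{\beta-1}u
\end{equation}
almost everywhere, and everywhere if the right-hand side is continuous.

\section{The $d$-Horospherical Transform and Its Averages}

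Fix $1\le d\le n-1$. The basic $d$-horosphere $\xi_0$ is the image of the
isometric embedding
\[
\R^d\ni w\mapsto y(w)=\big(0,\ w,\ |w|^2/2,\ 1+|w|^2/2\big)\in\hn,
\qquad 0\in\R^{n-1-d}.
\]
The $d$-horospheres are the sets $g\xi_0$, $g\in G$, and
\[
\hat f(g\xi_0)=\int_{\R^d}f(gy(w))\,dw
\]
is the integral of $f$ over $g\xi_0$ against the induced volume. Given a
function $\vp$ on the set of $d$-horospheres, we define, as in \cite{BR},
\begin{gather*}
\check\vp_x(t)=\int_K\vp(r_xka_t\xi_0)\,dk\quad(t\in\R),\qquad
\check\vp(x)=\check\vp_x(0),\\
\psi_x(\cosh t)=(2\pi)^{-d/2}e^{td/2}\,\check\vp_x(t)\quad(t\ge0).
\end{gather*}

\begin{lemma}\label{abel}
Let $\vp=\hat f$, where
\begin{equation}\label{class}
f\in C_\mu(\hn),\ \ \mu>d/2,\qquad\text{or}\qquad
f\in L^p(\hn),\ \ 1\le p<2(n-1)/d.
\end{equation}
Then, for every $x$, we have $M_xf\in\cL_{d/2}$ and
\begin{equation}\label{abeleq}
(2\pi)^{-d/2}e^{td/2}\,\check\vp_x(t)=(I^{d/2}M_xf)(\cosh t).
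\end{equation}
The integrals converge absolutely for all $t\in\R$ if $f\in C_\mu(\hn)$. If
$f\in L^p(\hn)$, they do so for almost all $t$, and for all $t\ne0$ when
$d\ge2$. In particular, $\psi_x=I^{d/2}M_xf$.
\end{lemma}

\begin{proof}
It suffices to consider $f\ge0$. The last coordinate of $a_ty(w)$ is
$\cosh t+e^t|w|^2/2$. Hence, by Tonelli's theorem and \eqref{mean},
\[
\check\vp_x(t)=\int_{\R^d}(M_xf)\big(\cosh t+e^t|w|^2/2\big)\,dw,
\]
and polar coordinates in $\R^d$ give \eqref{abeleq}.

If $f\in C_\mu(\hn)$, then $M_xf$ is continuous and $O(s^{-\mu})$, because
$[x,y]\le2x_{n+1}y_{n+1}$. Let $f\in L^p(\hn)$ and $b>1$. Since
$(M_xf)^p\le M_x(f^p)$, formula \eqref{polar} shows that $s^{(n-1)/p}M_xf$
belongs to $L^p((b,\infty),ds/s)$. The negative power $s^{d/2-(n-1)/p}$
belongs to $L^{p'}((b,\infty),ds/s)$. By H\"older's inequality,
$M_xf\in\cL_{d/2}$. Convergence now follows from Section 2.3.
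\end{proof}

\section{Inversion Formulas}

\subsection{Inversion by Mean Values}

If $d=2m$, put $\cD\psi=(-\p)^m\psi$. If $d=2m-1$, let $\cD\psi$ be either of
the expressions
\begin{equation}\label{D}
s^{1/2}(-\p)^m\big[s^{m-1/2}I^{1/2}s^{-m}\psi\big],\qquad
s^{1/2}(-\p)\big[s^{1/2}I^{1/2}s^{-1}(-\p)^{m-1}\psi\big].
\end{equation}

\begin{theorem}\label{A}
Let $\vp=\hat f$, with $f$ as in \eqref{class}. Then $\cD\psi_x=M_xf$, and
\begin{equation}\label{Aeq}
f(x)=\lim_{s\to1}(\cD\psi_x)(s).
\end{equation}
For $f\in C_\mu(\hn)$, the derivatives exist for all $x$ and all $s>1$, and the
limit is uniform. For $f\in L^p(\hn)$, they exist for all $x$ and almost all
$s>1$; the outermost derivative also exists for every $s>1$ as an
$L^p(\hn)$-limit of difference quotients, and \eqref{Aeq} holds in the
$L^p$-norm.
\end{theorem}

\begin{proof}
Put $u=M_xf$, so that $\psi_x=I^{d/2}u$. We claim that
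\begin{equation}\label{last}
\cD\psi_x=s^\nu(-\p)I^1[s^{-\nu}u],
\end{equation}
where $\nu=0$ for even $d$ and $\nu=1/2$ for odd $d$. For even $d$, apply
\eqref{der} $m-1$ times. For odd $d$, the second law in \eqref{index} shows
that the first bracket in \eqref{D} is $I^m[s^{-1/2}u]$. Here
$s^{-1/2}u\in\cL_m$, so \eqref{der} applies again. In the second bracket,
$(-\p)^{m-1}\psi_x=I^{1/2}u$, and the same law gives $I^1[s^{-1/2}u]$. This
proves \eqref{last}. When $f\in C_\mu(\hn)$, all the functions that occur are
continuous.

The difference quotient corresponding to \eqref{last} is
\[
\frac{s^\nu}{h}\int_s^{s+h}r^{-\nu}(M_xf)(r)\,dr.
\]
As $h\to0$, it tends to $(M_xf)(s)$ for every $x$ and almost every $s$. By
Lemma~\ref{cont}, it also does so for every $s>1$ in the norm of $C_0(\hn)$ or
$L^p(\hn)$, respectively. Letting $s\to1$ in that lemma gives \eqref{Aeq}.
\end{proof}

\subsection{Inversion by Polynomials of the Beltrami--Laplace Operator}

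Put $\kappa_0=1$ and
\[
\kappa_\ell=(n-2)(n-4)\cdots(n-2\ell)
=\frac{2^\ell\,\Gamma(n/2)}{\Gamma(n/2-\ell)}.
\]

\begin{lemma}\label{key}
For $u\in C^\infty[1,\infty)$, define $u_0=u$ and
\begin{equation}\label{ui}
u_i=(s^2-1)\,u_{i-1}'+(n-2i)\,s\,u_{i-1}.
\end{equation}
Then $\cP_\ell(L)u=(-\p)^\ell u_\ell$ and $u_\ell(1)=\kappa_\ell\,u(1)$.
\end{lemma}

\begin{proof}
The value at $s=1$ is immediate from \eqref{ui}. Let $v=\p^{i-1}u_{i-1}$. By
the Leibniz rule,
\begin{align*}
\p^iu_i&=(s^2-1)v''+2is\,v'+i(i-1)v+(n-2i)(sv'+iv)\\
&=[L+i(n-1-i)]\,v.
\end{align*}
Use this for $i=1,\dots,\ell$.
\end{proof}

For the rest of the section, $f\in C_c^\infty(\hn)$, $\vp=\hat f$, and
$u=M_xf$. By Lemmas \ref{darboux} and \ref{abel}, the function
$\psi_x=I^{d/2}u$ is smooth on $\hn\times[1,\infty)$ and vanishes for large
values of its argument, locally uniformly in $x$. Thus $\Delta_x$ may be taken
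under all the integrals below. By \eqref{L} and Lemma~\ref{key},
\[
\cP_\ell(\Delta_x)\psi_x=I^{d/2}(-\p)^\ell u_\ell.
\]
Since $u_\ell$ has compact support, $I^\ell(-\p)^\ell u_\ell=u_\ell$.
Therefore
\begin{equation}\label{master}
I^\beta\cP_\ell(\Delta_x)\psi_x=I^{\beta+d/2-\ell}\,u_\ell
\qquad(\beta\ge0,\ \ \beta+d/2\ge\ell).
\end{equation}
Taking $\beta=\ell-d/2$ and evaluating at $1$, we obtain
\begin{equation}\label{main}
\cP_\ell(\Delta_x)\big[(I^{\ell-d/2}\psi_x)(1)\big]=\kappa_\ell\,f(x)
\qquad(\ell\ge d/2).
\end{equation}

\subsubsection{The Local Formula}

\begin{theorem}\label{B}
If $f\in C_c^\infty(\hn)$, $\vp=\hat f$, and $d$ is even, then
\[
f=c_0\,\cP_{d/2}(\Delta)\,\check\vp,\qquad
c_0=\frac{\Gamma((n-d)/2)}{2^d\,\pi^{d/2}\,\Gamma(n/2)}.
\]
\end{theorem}

\begin{proof}
This is \eqref{main} with $\ell=d/2$, because
$\psi_x(1)=(2\pi)^{-d/2}\check\vp(x)$ and $c_0=(2\pi)^{-d/2}/\kappa_{d/2}$.
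\end{proof}

\subsubsection{Formulas for All $d$}

We recall the weighted averages used in \cite{BR}. Let
\[
h_\alpha(t)=e^{td/2}(\cosh t-1)^{\alpha/2-1}|\sinh t|.
\]
Set $\fH^0\vp=c_0\check\vp$. For $\alpha>0$ with
$\alpha+d-n\ne0,2,4,\dots$, set
\[
(\fH^\alpha\vp)(x)=
\frac{\Gamma((n-\alpha-d)/2)}
{2^{\alpha/2+d+1}\pi^{d/2}\,\Gamma(\alpha/2)\,\Gamma(n/2)}
\int_\R\check\vp_x(t)\,h_\alpha(t)\,dt.
\]
For the excluded value $\alpha=n-d$, set
\[
(\fH^{n-d}\vp)(x)=
-\frac{\int_\R\check\vp_x(t)\,h_{n-d}(t)\log(\cosh t-1)\,dt}
{2^{(n+d)/2+1}\pi^{d/2}\,\Gamma(n/2)\,\Gamma((n-d)/2)}.
\]

\begin{theorem}\label{C}
Let $f\in C_c^\infty(\hn)$, $\vp=\hat f$, $1\le d\le n-1$.

\noindent{\rm(i)} If $n$ is odd, then, for every integer $\ell\ge d/2$,
\[
f=\cP_\ell(\Delta)\,\fH^{2\ell-d}\vp.
\]
The same holds for even $n$ when $d/2\le\ell<n/2$.

\noindent{\rm(ii)} If $n=2$, then
\[
f=-\Delta\,\fH^1\vp-\frac1{4\pi}\int_\R\vp(a_t\xi_0)\,dt.
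\]

\noindent{\rm(iii)} If $n\ge4$ is even, then
\[
f=\cP_{n/2}(\Delta)\,\fH^{n-d}\vp.
\]
\end{theorem}

\begin{proof}
By \eqref{abeleq}, $e^{td/2}\check\vp_x(t)=(2\pi)^{d/2}\psi_x(\cosh t)$ for
both signs of $t$. In case (i) we have $\kappa_\ell\ne0$, and the substitution
$r=\cosh t$ gives
\[
(\fH^{2\ell-d}\vp)(x)=\kappa_\ell^{-1}\,(I^{\ell-d/2}\psi_x)(1).
\]
This is also true when $2\ell=d$. So (i) is \eqref{main}.

Let $n=2m$ and $b=(n-d)/2$. Since $2^m\Gamma(m)=2\kappa_{m-1}$, the same
substitution gives
\begin{equation}\label{log}
(\fH^{n-d}\vp)(x)=-\frac1{2\kappa_{m-1}\Gamma(b)}
\int_1^\infty(r-1)^{b-1}\log(r-1)\,\psi_x(r)\,dr.
\end{equation}
By \eqref{ui}, $u_m=(s^2-1)u_{m-1}'$. Hence \eqref{master}, with $\ell=m$ and
$\beta=b+\e$, evaluated at $1$, reads
\[
\int_1^\infty(r-1)^{b+\e-1}\,\cP_m(\Delta_x)\psi_x(r)\,dr
=\e\,\frac{\Gamma(b+\e)}{\Gamma(1+\e)}
\int_1^\infty(s-1)^{\e}(s+1)\,u_{m-1}'(s)\,ds
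\]
for all $\e\ge0$. Take the right derivative at $\e=0$ and use \eqref{log}.
We get
\begin{equation}\label{even}
\begin{split}
\cP_m(\Delta)\,\fH^{n-d}\vp\,(x)
&=-\frac1{2\kappa_{m-1}}\int_1^\infty(s+1)\,u_{m-1}'(s)\,ds\\
&=f(x)+\frac1{2\kappa_{m-1}}\int_1^\infty u_{m-1}(s)\,ds,
\end{split}
\end{equation}
where we integrated by parts and used $u_{m-1}(1)=\kappa_{m-1}f(x)$.

If $m\ge2$, then \eqref{ui} says that $u_{m-1}=[(s^2-1)u_{m-2}]'$. The last
integral in \eqref{even} is then zero, and (iii) follows.

If $m=1$, then $u_{m-1}=M_xf$, and by \eqref{polar} the last term in
\eqref{even} is $(4\pi)^{-1}\int_{\mathbb H^2}f(y)\,dy$. In the global
coordinates $y=a_ty(w)$ we have $y_1=w$ and $\p y_2/\p t=y_3$, so that
$dy=dw\,dt$. Thus $\int_{\mathbb H^2}f(y)\,dy=\int_\R\vp(a_t\xi_0)\,dt$, which
proves (ii).
\end{proof}

\begin{remark}\label{sign}
The arXiv version of \cite{BR} has a plus sign before the integral in (ii),
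inherited from the formula for $\Delta Q^2f$ in the arXiv version of
\cite{Ru17}. With that sign the formula fails whenever $\int f\ne0$. Here is an
independent check. For $n=2$, \cite[Proposition 4.15]{BR} gives
\[
(\fH^1\vp)(x)=-\frac1{4\pi}\int_{\mathbb H^2}f(y)\log([x,y]-1)\,dy
+\mathrm{const},
\]
and $L\log(s-1)=1$. Outside the support of $f$, therefore,
$-\Delta\fH^1\vp=(4\pi)^{-1}\int f$. This quantity has to be subtracted to
obtain $f(x)=0$.
\end{remark}

\section{Conclusion}

Theorems \ref{B} and \ref{C} rest on the single identity \eqref{master}, in
which $d$ affects only the order of integration. The three cases of
Theorem~\ref{C} can be read off from the coefficients $n-2i$ in \eqref{ui}.
As long as none of them vanishes, one divides by their product $\kappa_\ell$.
For even $n$, the coefficient with $i=n/2$ vanishes, and differentiation with
respect to the order of integration produces the logarithm. The preceding
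coefficient equals $2$, which makes $u_{n/2-1}$ an exact derivative and removes
the extra term in \eqref{even}. Only for $n=2$ is there no preceding
coefficient, and this is why the hyperbolic plane needs a correction term.

\end{document}
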